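# Free Cauchy data for the Teukolsky equation: Equivalence with the metric approach to perturbations of rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We invert the map that takes a perturbed three-metric and extrinsic curvature to Cauchy data for the Teukolsky function Ψ, for Kerr black holes with any $|a|\le M$. Every smooth choice of Teukolsky data comes from a solution of the linearized constraints, with no condition of falloff. This solution is obtained on the initial hypersurface alone, by inverting one scalar operator. We control the inverse by proving that all algebraically special frequencies satisfy $|\mathrm{Im}\,\omega|\ge\gamma_0$, with an explicit $\gamma_0>\pi/(8M)$ independent of the multipole. On a Boyer-Lindquist slice this gives a one-to-one correspondence between Teukolsky data and vacuum perturbations, modulo gauge and changes of mass and spin, in spaces with exponential weights. Compactly supported Teukolsky data yield exponentially decaying metric data. For a nonrotating hole $\gamma_0=2/M$, and our range of weights is optimal.

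## I. INTRODUCTION AND OVERVIEW

A black hole merger ends as a single distorted Kerr hole, whose radiation is governed by the Teukolsky equation [1] for $\Psi=(r-ia\cos\theta)^4\psi_4$. Initial data for Einstein's equations come in a different form, as a three-metric and an extrinsic curvature subject to constraints. For a nonrotating hole the Moncrief waveforms [2] remove these constraints. They are gauge invariant, they can be chosen freely on a slice, and they determine the radiative part of the perturbation.

Campanelli, Krivan and Lousto [3] set out to give Ψ a similar status. For $a=0$ they expressed it in terms of the Moncrief waveform, and verified numerically, for close limit data, that the Teukolsky and Zerilli evolutions agree. The map

$$(\delta g_{ij},\delta K_{ij})\longmapsto(\Psi,\partial_t\Psi)\tag{1.1}$$

was soon written down for rotating holes as well [4]. An equivalence of the two approaches also requires the opposite direction. One has to know *which* pairs $(\Psi,\partial_t\Psi)$ occur, and *how* to recover the geometry from them. This matters in practice: the second order code of Ref. [5] lacks consistent metric data on its initial slice, and starts the second order evolution only after the inconsistent region has left the grid.

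The usual route back to the metric is a Hertz potential [6]. It was obtained from the Weyl scalars in the time domain for $a=0$ [7], and mode by mode for Kerr [8,9]. Wald [10] showed by a mode analysis that $\psi_4$ determines a well-behaved perturbation up to gauge, mass and spin. Hollands and Toomani [11] proved that a given perturbation with suitable decay at null infinity has a Hertz potential. Its integration constants are computed in Ref. [12] from the field at null infinity, using the operator that we call $\mathcal C$ below.

The closest work to ours is that of Lam, Li and Yunes [13]. They integrate part of Einstein's equations along the principal null rays, and fix the integration constants so that the remaining equations hold on a transverse hypersurface. They assume $1/r$ falloff along the rays and solve for the constants mode by mode, at nonzero frequencies that are not algebraically special. Our reduction is similar in spirit. To our knowledge, none of these works determines the range of the map (1.1), or gives a bound on the spatial spreading of its inverse.

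We settle both points. The spreading is governed by the complex zeros of the Teukolsky-Starobinsky constant, the algebraically special frequencies. They are known to avoid the real axis [14], and positivity of the corresponding angular operator is used in Ref. [15]. Off the axis they have been studied numerically and asymptotically [16]. We exclude them from an explicit strip, for all multipoles at once.

In Sec. II we reduce the inversion of (1.1) to one equation on the initial slice, and in Sec. III we solve that equation. Section IV contains the two main theorems: all smooth Teukolsky data occur, and in weighted spaces they parametrize the vacuum perturbations. It closes with the nonrotating limit. We discuss the scope of the results in Sec. V.

## II. HERTZ POTENTIAL ON A SINGLE HYPERSURFACE

### A. Teukolsky equation

Let $M>0$, $|a|\le M$, $\Delta=r^2-2Mr+a^2$ with roots $r_\pm$, and $\Delta'=2(r-M)$. In Boyer-Lindquist coordinates and the Kinnersley tetrad, $\Psi^{(2)}=\psi_0$ and $\Psi^{(-2)}=\Psi$ obey [1]

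$$\Big[\Delta^{-s}\partial_r\Delta^{s+1}\partial_r-\frac{Z^2}{\Delta}+\frac{s\Delta'Z}{\Delta}-4sr\,\partial_t-\Lambda_s\Big]\Psi^{(s)}=0,\tag{2.1}$$

where $Z=(r^2+a^2)\partial_t+a\partial_\varphi$ and

$$\Lambda_s=\Lambda^0_s-S\,\partial_t^2-2a\,\partial_t\partial_\varphi+2isa\cos\theta\,\partial_t,\qquad S=a^2\sin^2\theta.\tag{2.2}$$

The angular operator $\Lambda_s^0$ has eigenvalue $(\ell-s)(\ell+s+1)$ on ${}_sY_{\ell m}$. Smoothness and angular derivatives are always meant in the sense of spin-weighted fields on the sphere.

We pass to ingoing coordinates, $v=t+r^*$ and $d\tilde\varphi=d\varphi+a\,dr/\Delta$, with $dr^*=(r^2+a^2)dr/\Delta$, and drop the tilde. In Eq. (2.1) this replaces $\partial_t$ by $\partial_v$ and $\partial_r$ by $\partial_r+Z/\Delta$. From now on $\partial_r$ is the derivative along the ingoing principal null rays. The field $\Delta^s\Psi^{(s)}$ is then annihilated by

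$$\Delta\partial_r^2+[2Z+(1-s)\Delta']\partial_r+(2-4s)r\partial_v-2s-\Lambda_s .$$

Put $\psi=\Delta^{-2}\Psi$, $\Xi=\Delta^2\psi_0/4$ and $\Lambda=\Lambda_{-2}=\bar\Lambda_2+4$, where the bar is complex conjugation. The two Teukolsky equations become $P\psi=0$ and $Q\bar\Xi=0$, with

$$\begin{aligned}P&=\Delta\partial_r^2+(2Z+3\Delta')\partial_r+10r\partial_v+4-\Lambda,\\ Q&=\Delta\partial_r^2+(2Z-\Delta')\partial_r-6r\partial_v-\Lambda.\end{aligned}\tag{2.3}$$

Both operators act on spin weight $-2$ and are regular at the future horizon. With $\chi_k=\partial_r^k\chi$, the Leibniz rule gives

$$\begin{aligned}\partial_r^kQ\chi={}&\Delta\chi_{k+2}+[2Z+(k-1)\Delta']\chi_{k+1}\\&+[k(k-3)+(4k-6)r\partial_v-\Lambda]\chi_k+2k(k-4)\partial_v\chi_{k-1}.\end{aligned}\tag{2.4}$$

For $k=4$ this is the radial Teukolsky-Starobinsky relation

$$\partial_r^4\,Q=P\,\partial_r^4.\tag{2.5}$$

### B. Hertz potential and metric perturbation

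Define

$$\mathcal L_n=\partial_\theta-ia\sin\theta\,\partial_v-\frac{i}{\sin\theta}\partial_\varphi+n\cot\theta,\qquad B=\mathcal L_{-1}\mathcal L_0\mathcal L_1\mathcal L_2,$$

and $\mathcal N\chi=\bar B\chi+12M\partial_v\bar\chi$. We use four known results.

(i) If $Q\chi=0$, the outgoing radiation gauge construction [6], applied to the $s=2$ solution $64\bar\chi/\Delta^2$, gives a real solution $h[\chi]$ of the linearized vacuum equations. Its Weyl scalars are

$$\psi=\partial_r^4\chi,\qquad \Xi=\mathcal N\chi.\tag{2.6}$$

These are Eqs. (1.20) and (1.23) of Ref. [9] in our variables. The map $\chi\mapsto h[\chi]$ is a second order differential operator. In ingoing coordinates its coefficients are independent of $v$, rational in $r$, and regular for $r>0$.

(ii) Every vacuum perturbation satisfies $\partial_r^4\Xi=\mathcal N\psi$. See Ref. [17] and Eq. (1.25b) of Ref. [9].

(iii) Consider a spheroidal mode of spin weight $-2$, proportional to $e^{-i\omega v+im\varphi}$ with real $\omega$, on which $\Lambda=\lambda$. The operator $B\bar B$ acts on it as the angular Teukolsky-Starobinsky constant [18]

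$$D^2=[\lambda(\lambda+2)+12a\omega(m-a\omega)]^2+16a\omega(m-a\omega)\lambda^2+96a^2\omega^2\lambda.\tag{2.7}$$

(iv) Call a vacuum perturbation *trivial* if $\psi_0=\psi_4=0$. The trivial perturbations of the exterior that are regular on the spheres are, up to gauge, variations within the Kerr family [10]. We need this only to interpret Theorem 2.

### C. Relation between Cauchy data

Let Σ be an acausal spacelike hypersurface $r=R(v)$ in the region $r>r_-$, with $v$ in an open interval $I$. Boyer-Lindquist, Kerr-Schild and the usual hyperboloidal slices have this form. We identify Σ with $I\times S^2$ and denote its domain of dependence by $\mathcal D$. Since $\mathcal D$ is causally convex, each ingoing ray through it meets it in an interval containing $r=R(v)$.

Let ψ solve $P\psi=0$ on $\mathcal D$ with smooth Cauchy data

$$f=\psi|_\Sigma,\qquad g=\partial_r\psi|_\Sigma .$$

By (i), we look for χ with $\partial_r^4\chi=\psi$ and $Q\chi=0$. The general solution of the first equation is

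$$\chi=\chi^\flat+p,\qquad \chi^\flat=\frac16\int_{R(v)}^r(r-r')^3\psi\,dr',\qquad p=\sum_{j=0}^3c_j(v,\theta,\varphi)\,r^j.\tag{2.8}$$

By Eq. (2.5), $Q\chi^\flat$ is a cubic polynomial in $r$. With $x=r-R(v)$ we have $\chi^\flat=fx^4/24+gx^5/120+O(x^6)$. As $Q$ is of second order,

$$Q\chi^\flat=\tfrac12q_2x^2+\tfrac16q_3x^3\equiv\sum_{j=0}^3b_jr^j.\tag{2.9}$$

To find $q_2$ and $q_3$ we evaluate Eq. (2.4) on Σ for $k=2,3$. There

$$\partial_v^2\chi^\flat_2=R_v^2f,\qquad \partial_v\chi_3^\flat=-R_vf,\qquad \partial_v\chi^\flat_4=f_v-R_vg,$$
$$\partial_v^2\chi_3^\flat=R_v^2g-2R_vf_v-R_{vv}f,$$

where the subscripts $v$ and $\varphi$ denote derivatives of functions on $I\times S^2$. Setting $G=\Delta-2(R^2+a^2)R_v+SR_v^2$, with Δ and $\Delta'$ taken at $r=R$, we get

$$\begin{aligned}q_2&=Gf,\\ q_3&=Gg+2(R^2+a^2-SR_v)f_v+2a(1-R_v)f_\varphi\\&\quad+(2\Delta'-6RR_v-SR_{vv}-4iaR_v\cos\theta)f.\end{aligned}\tag{2.10}$$

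Thus $b=(b_0,\dots,b_3)$ is a local expression in the Cauchy data.

Next, with $\alpha=a^2\partial_v+a\partial_\varphi$,

$$\begin{aligned}Q(c_jr^j)=\big\{&2(j-3)r^{j+1}\partial_v+r^j[j(j-3)-\Lambda]\\&+2jr^{j-1}[\alpha+(2-j)M]+j(j-1)a^2r^{j-2}\big\}c_j .\end{aligned}$$

Hence $Q$ preserves cubics, and $Q\chi=0$ is equivalent to

$$\mathsf A\,c=-b,\qquad \mathsf A=\begin{pmatrix}-\Lambda&2(\alpha+M)&2a^2&0\\-6\partial_v&-\Lambda-2&4\alpha&6a^2\\0&-4\partial_v&-\Lambda-2&6(\alpha-M)\\0&0&-2\partial_v&-\Lambda\end{pmatrix}.\tag{2.11}$$

This is an equation on Σ, where $v$ plays the role of a radial coordinate.

The entries of $\mathsf A$ commute, so it has a determinant $\mathcal C$ and an adjugate, both differential operators. Expansion along the last rows gives the leading minors and the determinant:

$$\begin{aligned}d_2&=\Lambda(\Lambda+2)+12(\alpha+M)\partial_v,\\ d_3&=-(\Lambda+2)d_2-16\Lambda\alpha\partial_v+48a^2\partial_v^2,\\ \mathcal C&=-\Lambda d_3+12(\alpha-M)\partial_vd_2-48a^2\Lambda\partial_v^2 .\end{aligned}$$

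Therefore

$$\begin{aligned}\mathcal C&=[\Lambda(\Lambda+2)+12\alpha\partial_v]^2+16\Lambda^2\alpha\partial_v-96a^2\Lambda\partial_v^2-144M^2\partial_v^2\\&=B\bar B-144M^2\partial_v^2.\end{aligned}\tag{2.12}$$

The second line follows from Eq. (2.7), because $\alpha\partial_v=a\omega(m-a\omega)$ on a mode and the real frequency modes are complete. This is the operator form of the classical fact that cubic solutions exist at the algebraically special frequencies [10,18].

If $w=(w_0,\dots,w_3)$ solves $\mathcal Cw_j=b_j$, then Eq. (2.11) is solved by

$$c=-(\operatorname{adj}\mathsf A)\,w.\tag{2.13}$$

The three-metric and extrinsic curvature of $h[\chi]$ contain at most three derivatives of χ, and $\chi^\flat=O(x^4)$. *They are therefore those of $h[p]$, and no evolution of ψ is needed to compute them.* It remains to invert $\mathcal C$.

## III. INVERSION OF THE TEUKOLSKY-STAROBINSKY OPERATOR

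### A. Algebraically special frequencies

Let $\mathcal C(z)$, $B(z)$ and $\bar B(z)$ be the operators on the sphere obtained by the substitution $\partial_v\to z=\sigma+i\nu$. The corresponding frequency is $\omega=iz$. If $D^2+144M^2\omega^2$ vanishes for some spheroidal harmonic, that harmonic lies in the kernel of $\mathcal C(z)$. We bound $\mathcal C(z)$ from below in two ways, in the norm of $L^2(S^2)$.

Let $B_0$ be $B$ at $a=0$. It maps ${}_2Y_{\ell m}$ to $(\ell-1)\ell(\ell+1)(\ell+2)\,{}_{-2}Y_{\ell m}$, and its adjoint is $B_0^*=\bar B_0$. Both are bounded below by 24. Put

$$U=e^{ia\sigma\cos\theta},\qquad E=e^{-a\nu\cos\theta},\qquad T=E^{-1}B_0E .$$

Since $UE=e^{iaz\cos\theta}$ and $(UE)^{-1}\partial_\theta\,UE=\partial_\theta-iaz\sin\theta$, we have

$$B(z)=U^{-1}TU,\qquad \bar B(z)=UT^*U^{-1}.\tag{3.1}$$

Now $U$ is unitary, while $T$ and $T^*$ are bounded below by $24e^{-2|a\nu|}$. This gives the first bound,

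$$\|\mathcal C(z)y\|\ge\big(576\,e^{-4|a\nu|}-144M^2|z|^2\big)\|y\|.\tag{3.2}$$

For the second we use the following consequence of Eq. (3.1):

$$\int\bar y\;U\mathcal C(z)Uy\,d\Omega=\int U^2|T^*y|^2d\Omega-144M^2z^2\int U^2|y|^2d\Omega.\tag{3.3}$$

For $z\ne0$ let $\vartheta=\arctan|\nu/\sigma|\in[0,\pi/2]$, so that $z^2=|z|^2e^{\pm2i\vartheta}$. The phase of $U^2$ lies in $[-\beta,\beta]$, where $\beta=2|a\sigma|$.

Suppose that $\vartheta>\beta$ and take the upper sign, the other case being symmetric. Multiply Eq. (3.3) by $e^{-i\vartheta}$ and take the imaginary part. The first integral contributes a nonpositive amount, since its phases lie in $(-\pi,0)$. The phases of $e^{-i\vartheta}z^2U^2$ lie in $[\vartheta-\beta,\vartheta+\beta]$, where the sine is at least $\sin(\vartheta-\beta)$. The Schwarz inequality and the unitarity of $U$ then give

$$\|\mathcal C(z)y\|\ge144M^2|z|^2\sin(\vartheta-\beta)\,\|y\|\qquad(\vartheta>\beta).\tag{3.4}$$

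At $\sigma=0$ this is the real frequency bound of Ref. [14].

Define $\gamma_0$ as the unique solution of

$$\frac{M\gamma_0\,e^{\beta_0\tan\beta_0}}{\cos\beta_0}=2,\qquad \beta_0=2|a|\gamma_0\in[0,\pi/2).\tag{3.5}$$

It exists because the left side increases from 0 to ∞. Let $|\sigma|<\gamma_0$. If Eq. (3.4) does not apply, then $|\nu|\le|\sigma|\tan\beta$ and $|z|\le|\sigma|/\cos\beta$. Hence $M|z|e^{2|a\nu|}<2$, and the constant in Eq. (3.2) is positive. We have proved the following.

**Proposition 1.** *The operator $\mathcal C(z)$ is injective for $|\mathrm{Re}\,z|<\gamma_0$. Every algebraically special frequency, for every multipole, satisfies*

$$M|\omega|\ge2e^{-2|a\,\mathrm{Re}\,\omega|},\qquad \arctan\Big|\frac{\mathrm{Re}\,\omega}{\mathrm{Im}\,\omega}\Big|\le2|a\,\mathrm{Im}\,\omega|,\qquad |\mathrm{Im}\,\omega|\ge\gamma_0 .$$

For $a=0$ we have $\gamma_0=2/M$. For all $|a|\le M$,

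$$\gamma_0>\frac{\pi}{8M},\qquad \gamma_0>2\kappa,\tag{3.6}$$

where κ is the surface gravity. Indeed, any $\gamma\ge0$ with $M\gamma\le1/2$ and $2|a|\gamma\le\pi/4$ is smaller than $\gamma_0$, because $e^{\pi/4}/\sqrt2<2$. This covers $\pi/(8M)$. It also covers $2\kappa$: with $\epsilon=\sqrt{1-a^2/M^2}$ one has $2M\kappa=\epsilon/(1+\epsilon)\le1/2$ and $4|a|\kappa\le2\epsilon\sqrt{1-\epsilon}\le4/\sqrt{27}<\pi/4$.

### B. Sources with exponential bounds

The operator $\mathcal C(z)$ equals $(\Lambda^0_{-2})^4$ plus terms of lower angular order, so it is elliptic with index zero. By Proposition 1 it has a holomorphic inverse in the strip $|\sigma|<\gamma_0$.

On a closed substrip, β stays below a constant smaller than $\pi/2$, while $\vartheta\to\pi/2$ as $|\nu|\to\infty$. Equation (3.4) for large $|\nu|$, and continuity on the compact remainder, give $\|\mathcal C(z)^{-1}\|\le K(1+|z|)^{-2}$.

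The coefficient of $z^j$ in $\mathcal C(z)$ has angular order at most $8-j$. In Sobolev norms on the sphere, interpolation gives

$$(1+|z|)^j\|y\|_{n+8-j}\le\delta\|y\|_{n+8}+K_\delta(1+|z|)^{n+8}\|y\|_0$$

for $1\le j\le8$ and any $\delta>0$. The elliptic estimate for $(\Lambda^0_{-2})^4$ therefore yields

$$\|\mathcal C(z)^{-1}F\|_{n+8}\le K_n\big(\|F\|_n+(1+|z|)^{n+6}\|F\|_0\big).\tag{3.7}$$

Let $H_\sigma$ consist of the fields $F$ on $\mathbb R\times S^2$ such that $e^{-\sigma v}F$ is square integrable together with all its derivatives. By Eq. (3.7) and Plancherel's theorem, for $|\sigma|<\gamma_0$ the operator

$$\mathcal G_\sigma F=\frac1{2\pi i}\int_{\mathrm{Re}\,z=\sigma}dz\;e^{zv}\,\mathcal C(z)^{-1}\int_{-\infty}^{\infty}e^{-zv'}F(v')\,dv'\tag{3.8}$$

is a continuous two-sided inverse of $\mathcal C$ on $H_\sigma$. If $F\in H_\sigma$ for all σ in an open subinterval, Cauchy's theorem shows that $\mathcal G_\sigma F$ does not depend on σ there. For $\sigma=0$, Eq. (3.8) is a Fourier transform along the slice, followed by division of each spheroidal component by $D^2+144M^2\omega^2$.

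Let $\mathcal E_\gamma$ be the space of smooth fields on $\mathbb R\times S^2$ that, with all their derivatives, are $O(e^{-\gamma'|v|})$ for every $\gamma'<\gamma$. Negative γ allows exponential growth. The space is preserved by multiplication with functions that are polynomially bounded together with their derivatives.

**Proposition 2.** *For $-\gamma_0<\gamma\le\gamma_0$, the operators $\mathcal C$ and $\mathsf A$ are bijections of $\mathcal E_\gamma$ and $(\mathcal E_\gamma)^4$, respectively.*

To prove this, split $F\in\mathcal E_\gamma$ with a cutoff into $F_++F_-$, supported in $v>-1$ and $v<1$. Then $F_+\in H_\sigma$ for all $\sigma\in(-\gamma,\gamma_0)$. The single field $\mathcal G_\sigma F_+$ lies in all these spaces, hence in $\mathcal E_\gamma$ by Sobolev embedding. The part $F_-$ is treated symmetrically, so $\mathcal C$ is onto.

If $w\in\mathcal E_\gamma$ and $\mathcal Cw=0$, split $w$ in the same way. Then $F=\mathcal Cw_+=-\mathcal Cw_-$ has compact support. Thus $w_+=\mathcal G_0F=-w_-$, and $w=0$. The statement for $\mathsf A$ follows by multiplying with its adjugate.

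### C. Arbitrary smooth sources

**Proposition 3.** *For every open interval $I$, the operator $\mathcal C$ maps the smooth fields on $I\times S^2$ onto themselves.*

We use Malgrange's approximation method [19]. It requires the following property of the transpose $\mathcal C^t$: *if $u$ is a compactly supported distribution and $\mathcal C^tu$ is supported in $J\times S^2$, with $J$ a compact interval, then so is $u$.*

For $a=0$, each multipole of $u$ solves an ordinary differential equation with constant coefficients outside $J$. It vanishes for large $|v|$, and hence everywhere outside $J$.

For $a\ne0$, the operator $\mathcal C^t$ has analytic coefficients and principal symbol

$$\big[\xi_\theta^2+(a\sin\theta\,\xi_v+\xi_\varphi/\sin\theta)^2\big]^4 .$$

On a fixed azimuthal mode it is elliptic in $(v,\theta)$ for $0<\theta<\pi$. Each azimuthal mode of $u$ is therefore analytic there for $v\notin J$ [20], and so vanishes. Outside $J\times S^2$ the support of $u$ is thus confined to the axis. Take Cartesian coordinates $(y^1,y^2)$ on the sphere near a pole. The surface $y^1=0$ is noncharacteristic at the axis, and $u$ vanishes on one side of it. Holmgren's theorem [20] shows that $u$ vanishes near the axis too. This proves the property.

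Now exhaust $I$ by bounded open intervals with $\bar I_n\subset I_{n+1}$, and suppress the factor $S^2$. We claim that every smooth solution of $\mathcal Cw=0$ on $I_{n+1}$ is a limit in $C^n(\bar I_n)$ of smooth solutions on $I_{n+2}$.

Let $L$ be a continuous functional on $C^n(\bar I_n)$ that annihilates the solutions on $I_{n+2}$. Define a distribution by $u(F)=L(\mathcal G_0F)$, so that $\mathcal C^tu=L$. If a test field $F$ vanishes on $I_{n+2}$, then $\mathcal G_0F$ is a homogeneous solution there, and $u(F)=0$. So $u$ has compact support, which by the property above lies in $\bar I_n$. For a solution $w$ on $I_{n+1}$ we get $L(w)=u(\mathcal Cw)=0$. The Hahn-Banach theorem proves the claim.

Given a smooth $F$ on $I$, apply $\mathcal G_0$ to cutoffs of $F$ to obtain $w^{(n)}$ with $\mathcal Cw^{(n)}=F$ on $I_{n+1}$. By the claim, we can successively add to $w^{(n+1)}$ a homogeneous solution on $I_{n+2}$ so that

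$$\|w^{(n+1)}-w^{(n)}\|_{C^n(\bar I_n)}<2^{-n}.$$

The sequence converges on compact sets with all derivatives, and its limit solves $\mathcal Cw=F$ on $I$.

## IV. EQUIVALENCE OF THE TWO SETS OF DATA

### A. General slices

Proposition 3 supplies the field $w$ in Eq. (2.13) for any smooth $(f,g)$. The resulting $h[\chi]$ solves the linearized vacuum equations on $\mathcal D$, so its data on Σ solve the constraints. If $(f,g)$ has compact support, so does $b$, and we may take $w=\mathcal G_0b$. We conclude:

**Theorem 1.** *Let $|a|\le M$ and let Σ be any slice of Sec. II C. Every smooth pair of Cauchy data for Ψ on Σ comes from a smooth real solution $(\delta g_{ij},\delta K_{ij})$ of the linearized vacuum constraints. One such solution is induced by $h[p]$, with $p$ given by Eqs. (2.8)–(2.13). For compactly supported data, the coefficients of $p$ can be taken to be restrictions of fields in $\mathcal E_{\gamma_0}$.*

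### B. Boyer-Lindquist slice

On $t=0$ we have $v=r^*\in\mathbb R$ and $R_v=\Delta/(R^2+a^2)$. The function $R$ and its derivatives are polynomially bounded. Put

$$\dot f=\partial_t\psi|_\Sigma=f_v-R_vg,\qquad W=R^2+a^2-SR_v\ge R^2 .$$

Then $G=-R_vW$, and Eq. (2.10) becomes

$$\begin{aligned}q_2&=-R_vWf,\\ q_3&=W(\dot f+f_v)+2a(1-R_v)f_\varphi+(2\Delta'-6RR_v-SR_{vv}-4iaR_v\cos\theta)f.\end{aligned}\tag{4.1}$$

No inverse power of Δ appears, so $f,\dot f\in\mathcal E_\gamma$ implies $b_j\in\mathcal E_\gamma$.

We say that a smooth vacuum perturbation of the exterior is of *class γ* if the restrictions to Σ of ψ, $\partial_t\psi$ and $\partial_r^k\Xi$, $0\le k\le3$, lie in $\mathcal E_\gamma$. This is a gauge invariant condition on its Cauchy data.

**Theorem 2.** *Let $|a|\le M$ and $-\gamma_0<\gamma\le\gamma_0$. The map*

$$h\longmapsto(f,\dot f)=\Delta^{-2}(\Psi,\partial_t\Psi)\big|_{t=0}$$

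*is a bijection from the perturbations of class γ, modulo trivial ones, onto $\mathcal E_\gamma\times\mathcal E_\gamma$. The inverse is represented by $h[\chi]$, with $c=-(\operatorname{adj}\mathsf A)\,\mathcal C^{-1}b$ in Eq. (2.8). If $\gamma>0$, its data $\delta g_{ij}$ and $\delta K_{ij}$ are $O(e^{-\gamma'r})$ at spatial infinity for every $\gamma'<\gamma$.*

We begin with existence. Proposition 2 gives $c_j\in\mathcal E_\gamma$, and $h[\chi]$ has the prescribed Teukolsky data. Its metric data are linear in the $c_j$ and their derivatives, with coefficients polynomially bounded at large $r$. This proves the decay.

To see that $h[\chi]$ is of class γ, let $X=\partial_v+\Delta(r^2+a^2)^{-1}\partial_r$, which is tangent to the slices of constant $t$. Substitute $\Delta\partial_r=(r^2+a^2)(X-\partial_v)$ in

$$\Delta P=(\Delta\partial_r)^2+2(Z+\Delta')\Delta\partial_r+\Delta(10r\partial_v+4-\Lambda).$$

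The coefficient of $\partial_v^2$ becomes $-(r^2+a^2)W$, which is bounded away from zero, and all coefficients are polynomial in $r$. Hence $P\psi=0$ gives, by induction, $\partial_v^j\psi|_\Sigma\in\mathcal E_\gamma$ for all $j$.

The statement $\partial_v^j\chi_k|_\Sigma\in\mathcal E_\gamma$ thus holds for $k=4$ and all $j$. It also holds for $j=0$ and $k\le3$, since there $\chi_k=\partial_r^kp$. Using $\partial_v=X-R_v\partial_r$ on Σ, induction on $j$ extends it to all $j$ and all $k\le4$. By Eq. (2.6), $\partial_r^k\Xi=\mathcal N\chi_k$ lies in $\mathcal E_\gamma$ on Σ, as required.

For uniqueness, let $h$ be any perturbation of class γ with $f=\dot f=0$. Then $\psi=0$ throughout the exterior, and (ii) gives $\partial_r^4\Xi=0$. So $\bar\Xi=\sum_{j\le3}e_jr^j$, and $Q\bar\Xi=0$ reads $\mathsf Ae=0$. The $e_j$ are combinations of the $\partial_r^k\bar\Xi|_\Sigma$ with coefficients polynomial in $R$, so they lie in $\mathcal E_\gamma$. Proposition 2 forces $e=0$, and $h$ is trivial. This completes the proof.

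The range of γ covers the usual regularity conditions. Let $|a|<M$, and suppose that $h$ is smooth at the bifurcation sphere. With $V=e^{\kappa v}$ and $l$ the outgoing Kinnersley vector, the fields $V\partial_r$, $V^{-1}\Delta\,l$ and $X$ are smooth there. Hence ψ and $\partial_t\psi$ are $V^{-2}$ times smooth fields, and $\partial_r^k\Xi$ is $V^{2-k}$ times a smooth field. If the data and their derivatives grow at most polynomially at infinity, $h$ is therefore of class $-2\kappa$. This value is admissible by Eq. (3.6).

### C. An exact test and the nonrotating limit

Let $Y={}_{-2}Y_{20}\propto\sin^2\theta$. For any $a$, the stationary field $\chi=\Delta^2Y$ solves $Q\chi=0$ and has $f=24Y$, $g=0$ and $\chi^\flat=x^4Y$. Direct application of Eq. (2.3) gives

$$Q(x^4Y)=\big[12Gx^2+4(2\Delta'-6RR_v-SR_{vv}-4iaR_v\cos\theta)x^3\big]Y,$$

in agreement with Eq. (2.10). Our inverse returns $p=(\Delta^2-x^4)Y$, by uniqueness in $\mathcal E_0$. Stationary fields thus need no separate treatment.

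For $a=0$ the multipoles decouple. Put $\lambda=(\ell-1)(\ell+2)$ and $k_\ell=\lambda(\lambda+2)/(12M)$. Eliminating $c_1$ between the first two rows of Eq. (2.11), and $c_3$ between the last two, we obtain

$$\begin{aligned}c_0&=\frac1{12M}\int_{-\infty}^ve^{-k_\ell(v-v')}\big[(\lambda+2)b_0+2Mb_1\big]dv',& c_1&=\frac{\lambda c_0-b_0}{2M},\\ c_2&=\frac1{12M}\int_v^\infty e^{-k_\ell(v'-v)}\big[\lambda b_2-6Mb_3-4\lambda\,\partial_{v'}c_1\big]dv',& c_3&=\frac{b_3-2\partial_vc_2}{\lambda}.\end{aligned}\tag{4.2}$$

In the setting of Ref. [3], the inversion therefore takes two quadratures per multipole.

Take $f=0$ and $\dot f=i\eta(v)Y$, with $\eta\ge0$ a nonzero smooth function of compact support. Then $k_2=2/M$, $q_2=0$, $q_3=iR^2\eta Y$, and $6b_0+2Mb_1=-iR^4(R-M)\eta Y$. For $v$ beyond the support,

$$c_0=-iNe^{-2v/M}Y,\qquad N=\frac1{12M}\int e^{2v/M}R^4(R-M)\,\eta\,dv>0 .$$

Near this part of Σ we have $\chi=p$, so Ξ is a cubic in $r$. Since $\bar B\sin^2\theta=24\sin^2\theta$, its constant coefficient is

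$$\mathcal Nc_0=-48iNe^{-2v/M}\,{}_2Y_{20}\ne0.\tag{4.3}$$

By Theorem 2, every perturbation of class $\gamma>-2/M$ with these data has this same tail. None of them is of class $\gamma>2/M$, and in particular none has compactly supported metric data. So the map (1.1) has no local inverse.

Beyond the support, all four $c_j$ are multiples of $e^{-2v/M}$. Continued in this form to all $v$, they solve $\mathsf Ac=0$ and generate a nontrivial perturbation of class $-2/M$ with $\Psi=0$. *Thus, for $a=0$, the bijection of Theorem 2 holds if and only if $-2/M<\gamma\le2/M$.*

## V. DISCUSSION

We have shown that the linearized constraints place no restriction on the Cauchy data of the Teukolsky equation, for any spin up to the extremal one. Within the classes of Theorem 2 these data also determine the perturbation, up to gauge, mass and spin. They are therefore free and complete variables for a rotating hole, as Moncrief's are for a nonrotating one. Whereas Ref. [3] gives a relation in one direction at $a=0$, the correspondence now holds in both directions on Kerr.

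For time domain work, Theorem 1 provides consistent outgoing radiation gauge data on the initial slice, which may be horizon penetrating or hyperboloidal. A localized pulse in Ψ can force a tail in the metric, as Eq. (4.3) shows. That tail can always be made exponentially small, with a decay length in $v$ shorter than $8M/\pi$.

The results are linear, and they do not select the data that describe a particular binary. We do not claim that $\gamma_0$ is optimal for $a\ne0$, nor that the reconstructed metric extends smoothly to the bifurcation sphere. The formulas have not been implemented numerically.

## References

[1] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).

[2] V. Moncrief, Ann. Phys. (N.Y.) **88**, 323 (1974).

[3] M. Campanelli, W. Krivan and C. O. Lousto, Phys. Rev. D **58**, 024016 (1998), gr-qc/9801067.

[4] M. Campanelli, C. O. Lousto, J. Baker, G. Khanna and J. Pullin, Phys. Rev. D **58**, 084019 (1998).

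[5] J. L. Ripley, N. Loutrel, E. Giorgi and F. Pretorius, arXiv:2010.00162.

[6] P. L. Chrzanowski, Phys. Rev. D **11**, 2042 (1975); R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978); L. S. Kegeles and J. M. Cohen, Phys. Rev. D **19**, 1641 (1979).

[7] C. O. Lousto and B. F. Whiting, Phys. Rev. D **66**, 024026 (2002).

[8] A. Ori, Phys. Rev. D **67**, 124010 (2003).

[9] R. Berens, T. Gravely and A. Lupsasca, arXiv:2403.20311.

[10] R. M. Wald, J. Math. Phys. **14**, 1453 (1973).

[11] S. Hollands and V. Toomani, arXiv:2405.18604.

[12] M. Casals, S. Hollands, V. Toomani and P. Zimmerman, arXiv:2611.06367.

[13] K. K.-H. Lam, D. Li and N. Yunes, arXiv:2611.15853.

[14] Y. Shlapentokh-Rothman and R. Teixeira da Costa, arXiv:2007.07211; M. Casals and R. Teixeira da Costa, arXiv:2102.06734.

[15] D. Häfner and C. Klein, arXiv:2602.09796.

[16] G. B. Cook and S. Lu, arXiv:2211.14955; C. Chen, X. Zhang, Z. Cao, J. Jing and S. Long, arXiv:2609.39609.

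[17] S. Aksteiner, L. Andersson and T. Bäckdahl, Phys. Rev. D **99**, 044043 (2019), arXiv:1601.06084.

[18] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983); Proc. R. Soc. London A **392**, 1 (1984).

[19] B. Malgrange, Ann. Inst. Fourier **6**, 271 (1956).

[20] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 8.6.
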